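\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Mul}{\mathsf{Mul}}
\newcommand{\Day}{\mathsf{Day}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\iHom}{\underline{\mathsf{Hom}}}
\newcommand{\IntAlg}{\underline{\mathsf{IntAlg}}}
\newcommand{\Un}{\operatorname{Un}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

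\title[Commutativity, coinduced modules, and closed 2-operads]{2-dimensional commutativity, coinduced modules, and closed 2-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Perutka's theorem that the models of a $w$-commutative Lawvere $2$-theory form a closed $2$-operad. The operad is spanned by the corepresentable functors in the endomorphism $2$-category of a coinduced module, and it is closed by the Yoneda lemma. One argument covers all weaknesses $w$, for ordinary and for $(\infty,2)$-categories. This includes the lax and colax $(\infty,2)$-categorical cases, which Perutka left open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Symmetric monoidal functors can be tensored pointwise, so they form a symmetric monoidal category. Mapping into it amounts to giving a functor of two variables which is monoidal in each, in a compatible way. The same is true for lax symmetric monoidal functors. Perutka \cite{Per26} traced this behaviour to a structure on the Lawvere $2$-theory $\T$ in question. It is called a \emph{$w$-commutativity}, where $w$ stands for strict, pseudo, lax or colax, and it makes $\T$ a monoid for a marked Gray tensor product. The main theorem of that paper \cite[Theorem B]{Per26} says that the $2$-category $\Mod_w(\T,\Cat)$ of models and $w$-homomorphisms then underlies a closed $2$-operad.

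The proof there has two branches. For strict and pseudo homomorphisms, the operad comes from a Day convolution inside a monoidal $(\infty,3)$-category, and closedness from a computation with ends. For lax and colax homomorphisms, the operad comes from an auxiliary monoidal $2$-category of arrows, and closedness from a Fubini theorem for lax ends over a Gray tensor product. The second branch is confined to ordinary $2$-categories.

We reverse the order of the construction and start from the internal hom. The functors $\iHom_w(Y,-)$ are endomorphisms of a single $\T$-module. Endomorphisms can be composed, and this provides the operad with all of its coherences. No Day convolution, ends or Gray cells enter the argument.

\section*{Main results}

\subsection*{Closed structure}
Each of the following statements applies to every weakness $w$, both for ordinary $2$-categories and for $(\infty,2)$-categories.

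\medskip\noindent
\textbf{Theorem A.} (closed 2-operad structure) (Thm.~\ref{thm:main})
\textit{Let $\T$ be a Lawvere $2$-theory with a $w$-commutativity $\mu$. Then $\Mod_w(\T,\Cat)$ underlies a closed $2$-operad with internal hom
\[
\iHom_w(Y,Z)(t)=\Hom_w\bigl(Y,Z\mu(t,-)\bigr).
\]
In particular, for lax homomorphisms the internal hom from $*$ to $Z$ is the model $\IntAlg(Z)$ of internal algebras.}
\medskip

\begin{remark}
Apart from the lax and colax $(\infty,2)$-categorical cases, Theorem A is due to Perutka, and we know of no other earlier proof in that generality. Its predecessors include the work of Hyland and Power on pseudocommutative $2$-monads \cite{HP02} and of Schmitt on symmetric monoidal categories \cite{Sch07}.
\end{remark}

\begin{remark}
The idea of defining multimaps as transformations between composites of hom-functors is not new. Laplaza \cite{Lap77} embedded closed categories into monoidal ones by means of enriched endofunctors, and Manzyuk \cite{Man12} used this to turn a closed category into a closed multicategory. Both assume the axioms of a closed category. We use $\T$-linear endofunctors instead, so there are no such axioms to check. The resulting tensor product is given by the formula for the Arens product \cite{Are51}.
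\end{remark}

\subsection*{Other results}
The proof of Theorem A is complete at the end of Section~\ref{sec:main}. We then check that our multimaps are those of \cite{Per26}. Here a single adjunction takes the place of the Fubini theorem.

\medskip\noindent
\textbf{Theorem B.} (Day convolution) (Thm.~\ref{thm:day})
\textit{The multimaps $X_1,\dots,X_n\to Z$ in Theorem A are the marked $w$-transformations $X_1(t_1)\times\dots\times X_n(t_n)\to Z(t_1\cdots t_n)$, and $\iHom_w$ is also an internal hom for the composition of these by pasting. In the ordinary setting, the two $2$-multicategories are isomorphic.}
\medskip

Finally, the comonad which generalizes Fox's theorem \cite{Fox76} in \cite[Theorem D]{Per26} can be read off from the construction.

\medskip\noindent
\textbf{Corollary C.} (Fox's comonad) (Cor.~\ref{cor:fox})
\textit{The endofunctor $\iHom_w(*,-)$ of $\Mod_w(\T,\Cat)$ is a comonad. It is idempotent if restriction along $\mu$ is fully faithful on models.}

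\section*{Conventions and notation}

We treat two settings at once, and ``$2$-category'' refers to either.
\begin{itemize}
\item In the \emph{ordinary setting}, $\K$ is the $(2,1)$-category of strict $2$-categories, $2$-functors and $2$-natural isomorphisms, $\Cat$ is the $2$-category of small categories, and $w\in\{s,p,l,c\}$.
\item In the \emph{higher setting}, $\K$ is the $\infty$-category of $(\infty,2)$-categories, $\Cat$ is the $(\infty,2)$-category of small $\infty$-categories, and $w\in\{s,l,c\}$.
\end{itemize}
In both cases $\K$ is a cartesian closed $\infty$-category, with internal hom $\Fun$. Its objects may be large, whereas theories are small. In the ordinary setting, all our equivalences of hom-categories are isomorphisms. The superscript $op$ reverses only $1$-cells.

As in \cite{Per26}, operads are non-symmetric. A \emph{$2$-operad} is a $\Cat$-enriched multicategory in the ordinary setting, and an $(\infty,2)$-operad over $\Delta^{op}$ in the higher one. It is \emph{closed} if for all $Y,Z$ there are an object $H$ and a multimap $\ev\colon H,Y\to Z$ such that composition with $\ev$ gives equivalences
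\[
\Mul(X_1,\dots,X_n;H)\xrightarrow{\ \simeq\ }\Mul(X_1,\dots,X_n,Y;Z)
\]
for all $n\geq0$ and all $X_1,\dots,X_n$.

\section{Prelude: monoids and commutative rings}\label{sec:prelude}

Let $T$ be a monoid and $C$ a set. The set $P=C^T$ has a right action $(Z\cdot t)(s)=Z(ts)$. A function $G\colon P\to C$ lifts uniquely, along evaluation at $1$, to an equivariant map
\[
\widehat G\colon P\to P,\qquad \widehat G(Z)(t)=G(Z\cdot t).
\]
Hence $C^P$ is the monoid of equivariant endomorphisms of $P$, with product $F\diamond G=F\circ\widehat G$.

Now let $T$ be the Lawvere theory of modules over a commutative ring $R$, regarded as a monoidal category, and let $C$ be the category of sets. For an $R$-module $Y$ put $h^Y=P(Y,-)$. On $R$-modules, the lift of $h^Y$ is the internal hom $\Hom_R(Y,-)$. By the Yoneda lemma, a transformation $h^Z\to h^X\diamond h^Y$ is an element of $\Hom_R(X,\Hom_R(Y,Z))$, that is, a bilinear map. Our proof repeats these two paragraphs one dimension higher.

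\section{Marked 2-categories and modules}

\subsection{Gray tensor products}
A \emph{marked $2$-category} is a $2$-category with a class of $1$-cells which is closed under composition and contains the identities (the equivalences, in the higher setting). Marked $2$-categories and marking-preserving functors form an $\infty$-category $\V$. In the ordinary setting this is a $(2,1)$-category, whose $2$-cells are the $2$-natural isomorphisms which have marked components, as do their inverses. We regard $\K$ as the full subcategory of $\V$ on the objects in which \emph{every} $1$-cell is marked.

Fix $w$ and write $\otimes=\otimes_{s,w}$ for the marked Gray tensor product. We use its two basic properties; see \cite[\S6]{ABK24} for the ordinary setting, and \cite[\S2.7]{AGH24}, \cite[\S2.3]{AHM26} for the higher one.
\begin{enumerate}
\item[(G1)] $(\V,\otimes)$ is monoidal, its unit is terminal, and $-\otimes A$ has a right adjoint $[A,-]$. The objects of $[A,C]$ are the marking-preserving functors. Its $1$-cells are the \emph{marked $w$-transformations}, meaning those which are strict on the marked $1$-cells of $A$, and its $2$-cells are the modifications. A $1$-cell belongs to the marking of $[A,C]$ if it is strict and has marked components.
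\item[(G2)] If $A$ or $B$ lies in $\K$, the projections induce an equivalence $A\otimes B\simeq A\times B$.
\end{enumerate}
The monoidal structure in (G1) is the one needed to define a $w$-commutativity. In the ordinary setting, (G2) extends it and the adjunction to the $2$-cells of $\V$, since these are maps out of $I\times A$ for the free isomorphism $I\in\K$. By (G2), $\K$ is a monoidal subcategory of $\V$ whose monoidal structure is cartesian. Such a structure is unique \cite[\S1.2]{Lur07}.

For $C\in\K$, write $C^A$ for the underlying $2$-category of $[A,C]$, and write $F_*$ for postcomposition with $F$. The unmarked form of the next observation is in \cite[\S2.1]{AHM26}.

\begin{lemma}\label{lem:adj}
An adjunction $L\dashv R$ between $2$-categories $C$ and $D$ induces an adjunction $L_*\dashv R_*$ between $C^A$ and $D^A$, whose unit and counit are obtained by whiskering. If $C$ has finite products, then a finite cone of strict transformations which is pointwise a product is a product in $C^A$.
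\end{lemma}

\begin{proof}
By (G2), $[C,D]=\Fun(C,D)$ lies in $\K$, and the composition of internal homs is a functor $\Fun(C,D)\times C^A\to D^A$. It is associative and unital. Thus $(-)_*$ acts on natural transformations, compatibly with composition and whiskering, and so it preserves the triangle identities.

Apply this to the diagonal $C\to C^n$ and its right adjoint. Since $(C^n)^A\simeq(C^A)^n$, the pointwise product, with its strict projections, is a product in $C^A$. A cone as in the statement is equivalent to this one already in $\Fun(A,C)$.
\end{proof}

\subsection{Lawvere 2-theories}
We recall the definitions of \cite{Per26}. A \emph{Lawvere $2$-theory} is a $2$-category $\T$ with a finite-product-preserving functor $\mathbb{F}^{op}\to\T$ which is essentially surjective (the identity on objects, in the ordinary setting). Here $\mathbb F$ is a skeleton of the category of finite sets. The image of this functor generates the marking of $\T$. The $2$-category $\Mod_w(\T,\Cat)$ is the full sub-$2$-category of $\Cat^{\T}$ on the \emph{models}, the functors preserving finite products. It suffices to check this on the cones of projections $n\to1$. The hom-categories are denoted by $\Hom_w$, and the terminal model by $*$.

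\begin{definition}
A \emph{$w$-commutativity} makes $\T$ an $E_1$-monoid in $(\V,\otimes)$ with unit $1\in\T$, in such a way that the multiplication $\mu$ preserves finite products in each variable.
\end{definition}

We fix one, and abbreviate $\mu(t,s)$ to $ts$. Formulas with variables stand for the corresponding maps in the closed monoidal category $\V$. For $Z\colon\T\to\Cat$, the transpose of $Z\mu$ is a marking-preserving functor
\[
\widetilde Z\colon\T\to[\T,\Cat],\qquad t\mapsto Z\cdot t:=Z\mu(t,-).
\]
As in \cite{Per26}, we put $\iHom_w(Y,Z)=\Cat^{\T}(Y,-)\circ\widetilde Z$. For $w=l$, the model of internal algebras is $\IntAlg(Z)=\iHom_l(*,Z)$.

\subsection{Modules and operads}
We use the following standard facts.
\begin{enumerate}
\item[(S1)] Right modules over a monoid in a monoidal $\infty$-category $\V$ are left-tensored over $\V$, by tensoring the underlying objects \cite[\S4.3.2]{Lur17}.
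\item[(S2)] Let $M$ be an object of an $\infty$-category left-tensored over $\K$. If $E\in\K$ represents $D\mapsto\Map(D\otimes M,M)$, then $E$ is an $E_1$-monoid, and the universal map $E\otimes M\to M$ is an action \cite[\S4.7.1]{Lur17}.
\item[(S3)] A monoid $(E,\diamond)$ in $\K$, which we call a \emph{monoidal $2$-category}, has an underlying $2$-operad with $\Mul(F_1,\dots,F_n;G)=E(F_1\diamond\dots\diamond F_n,G)$. In the ordinary setting this follows from Mac Lane's coherence theorem, and in the higher one it is the unstraightening of the monoid \cite{Nui24}. Any family of objects spans a full suboperad.
\item[(S4)] (Yoneda lemma \cite{Kel82,Hin20}.) Let $C$ be a locally small $2$-category and $h^Z=C(Z,-)$. Evaluation at $\id_Z$ is an equivalence $\Fun(C,\Cat)(h^Z,F)\simeq F(Z)$, natural in $Z$ and $F$.
\end{enumerate}
Coinduction is also standard. We include a proof to fix the formulas, which hold for any monoid in any closed monoidal $\infty$-category.

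\begin{lemma}\label{lem:coind}
The forgetful functor $U$ from right $\T$-modules to $\V$ has a right adjoint. It sends $C$ to $[\T,C]$ with the action $(Z\cdot t)(s)=Z(ts)$, and its counit is $\epsilon(Z)=Z(1)$. The module map $N\to[\T,C]$ corresponding to $G\colon UN\to C$ is $x\mapsto\bigl(t\mapsto G(x\cdot t)\bigr)$.
\end{lemma}

\begin{proof}
In a larger universe, $\V$ is a full monoidal subcategory of its presheaf category, where the tensor product preserves colimits in each variable \cite[\S4.8.1]{Lur17}. The inclusion preserves $[\T,-]$, as one sees by mapping in representables. Modules in presheaves form a presentable $\infty$-category on which $U$ preserves colimits \cite[\S4.2.3]{Lur17}, so there $U$ has a right adjoint $R$. The free module on $A$ is $A\otimes\T$, so $UR$ is right adjoint to $-\otimes\T$. Hence $URC\simeq[\T,C]$, and the adjunction restricts to $\V$.

Write $a$ for the actions. The evaluation map of $[\T,C]$ is the counit $e=\epsilon a$ of the composite adjunction. The unit axiom for $a$ gives $\epsilon(Z)=Z(1)$. Associativity gives $e(a\otimes\id)\simeq e(\id\otimes\mu)$, which is the formula for the action. A module map $\varphi$ with $\epsilon\varphi\simeq G$ satisfies $e(\varphi\otimes\id)\simeq\epsilon\varphi a\simeq Ga$, which is the last formula.
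\end{proof}

\section{Semantics of $w$-commutativity via endomorphisms}\label{sec:main}

\subsection{The endomorphism 2-category}
Let $\Pc=[\T,\Cat]$ be the right $\T$-module coinduced from $\Cat\in\K$. We use the same letter for its underlying $2$-category, which is locally small, and we put $\E=\Fun(\Pc,\Cat)$.

\begin{proposition}\label{prop:end}
The $2$-category $\E$ is monoidal, and it acts on $\Pc$. An object $G$ acts by the functor $\widehat G(Z)=G\circ\widetilde Z$. The unit is $\epsilon$, and the tensor product is $F\diamond G\simeq F\circ\widehat G$, naturally in $F$ and $G$.
\end{proposition}

\begin{proof}
By (S1), right $\T$-modules are left-tensored over $\K\subset\V$. For $D\in\K$ there are natural equivalences
\[
\Map_{\T}(D\otimes\Pc,\Pc)\simeq\Map_{\V}(D\otimes\Pc,\Cat)\simeq\Map_{\K}(D\times\Pc,\Cat)\simeq\Map_{\K}(D,\E).
\]
The first is Lemma~\ref{lem:coind}. The second follows from (G2), since every $1$-cell of $\Cat$ is marked. So (S2) makes $\E$ a monoid acting on $\Pc$.

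The action is the module map corresponding to $(G,Z)\mapsto G(Z)$. By Lemma~\ref{lem:coind}, it sends $(G,Z)$ to $t\mapsto G(Z\cdot t)$, which is $\widehat G(Z)$. Since it is an action, the unit acts as the identity and $\widehat{F\diamond G}\simeq\widehat F\circ\widehat G$. Composing with $\epsilon$ gives the remaining formulas.
\end{proof}

\subsection{Closed structure}
For $Y\in\Pc$ let $h^Y=\Pc(Y,-)\in\E$. This object acts on $\Pc$ by $\iHom_w(Y,-)$. Therefore
\begin{equation}\label{eq:key}
(F\diamond h^Y)(Z)\simeq F\bigl(\iHom_w(Y,Z)\bigr),
\end{equation}
naturally in $F$, $Y$ and $Z$.

\begin{theorem}\label{thm:main}
The $2$-categories $\Pc$ and $\Mod_w(\T,\Cat)$ underlie closed $2$-operads with internal hom $\iHom_w$. The equivalences
\[
\Mul(X_1,\dots,X_n;\iHom_w(Y,Z))\simeq\Mul(X_1,\dots,X_n,Y;Z)
\]
are natural in all variables.
\end{theorem}

\begin{proof}
\emph{The operad.} By (S4), $X\mapsto h^X$ is a fully faithful functor from $\Pc$ to the monoidal $2$-category $\E^{op}$. By (S3), $\Pc$ therefore underlies a $2$-operad with
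\[
\Mul(X_1,\dots,X_n;Z)=\E\bigl(h^Z,\,h^{X_1}\diamond\dots\diamond h^{X_n}\bigr).
\]

\emph{Closedness.} Put $H=\iHom_w(Y,Z)$. For $F\in\E$, (S4) and \eqref{eq:key} give equivalences
\[
\E(h^H,F)\simeq F(H)\simeq(F\diamond h^Y)(Z)\simeq\E(h^Z,F\diamond h^Y),
\]
natural in $F$, $Y$ and $Z$. Let $\ev\colon h^Z\to h^H\diamond h^Y$ be the image of the identity of $h^H$. By naturality in $F$, the composite equivalence is $g\mapsto(g\diamond h^Y)\circ\ev$. For $F=h^{X_1}\diamond\dots\diamond h^{X_n}$, this is operadic composition with $\ev$.

\emph{Models.} The models span a full suboperad, so it remains to show that $H$ is a model whenever $Z$ is. The projections $n\to1$ are marked, so $\widetilde Z$ takes them to a cone of strict transformations $Z\cdot n\to Z\cdot1$. At each $s\in\T$ this cone is a product, because $Z\mu(-,s)$ preserves finite products. By Lemma~\ref{lem:adj} it is a product in $\Pc$. As $h^Y$ preserves products, $H=h^Y\circ\widetilde Z$ is a model.
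\end{proof}

For $w=l$ and $Y=*$, the internal hom is $\IntAlg(Z)$. This proves Theorem A.

\section{Day convolution and Fox's theorem}

\subsection{Currying}
Let $A$ and $B$ be small marked $2$-categories, and let $p_1,p_2$ be the projections out of $A\otimes B$. For $X\in\Cat^A$ and $Y\in\Cat^B$, define
\[
X\boxtimes Y=Xp_1\times Yp_2\in\Cat^{A\otimes B}.
\]
This is functorial in $X$ and $Y$ by Lemma~\ref{lem:adj}. It is the composite of $X\otimes Y$ with the product functor $\Cat\otimes\Cat\simeq\Cat\times\Cat\to\Cat$.

\begin{lemma}\label{lem:curry}
The functor $-\boxtimes Y\colon\Cat^A\to\Cat^{A\otimes B}$ has a right adjoint, which sends $W$ to $a\mapsto\Cat^B(Y,W(a,-))$. The counit commutes with restriction along maps $A'\to A$.
\end{lemma}

\begin{proof}
First let $A$ be terminal. The claim is that $L\colon K\mapsto K\times Y$ is left adjoint to $h^Y=\Cat^B(Y,-)$, that is,
\begin{equation}\label{eq:tensor}
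\Cat^B(K\times Y,W)\simeq\Fun\bigl(K,\Cat^B(Y,W)\bigr)
\end{equation}
naturally in $K$ and $W$.

In the ordinary setting, a transformation $f\colon K\times Y\to W$ consists of functors $f_b\colon K\times Y(b)\to W(b)$ and structure cells $f_\beta$. Its axioms are checked on objects $(k,y)$, so they say that each $f(k,-)$ is a marked $w$-transformation. Naturality of $f_\beta$ in $k$ says that the arrows of $K$ give modifications. Likewise, a modification $f\to f'$ is a family of modifications $f(k,-)\to f'(k,-)$ natural in $k$. This is \eqref{eq:tensor}.

In the higher setting we use straightening \cite[Thm.~A and Prop.~3.5.7]{AGH24}. For $w=l$, it identifies $\Cat^B(Y,W)$ with the $\infty$-category of those functors $\Un Y\to\Un W$ over $B$ which preserve cocartesian lifts of marked $1$-cells. Now $\Un(K\times Y)\simeq K\times\Un Y$, and a functor out of it has this property exactly when its restriction to each $\{k\}\times\Un Y$ does. So \eqref{eq:tensor} is the exponential law over $B$. For $w=c$ use fibrations of the dual variance, and for $w=s$ mark every $1$-cell of $B$.

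For general $A$, Lemma~\ref{lem:adj} gives an adjunction $L_*\dashv(h^Y)_*$ between $\Cat^A$ and $(\Cat^B)^A$. Its counit is obtained by whiskering, so it commutes with restriction. By (G1), $\Cat^{A\otimes B}$ is the full sub-$2$-category of $(\Cat^B)^A$ on the functors taking marked $1$-cells to strict transformations. It contains the image of $L_*$, since $L$ takes every $1$-cell to a strict transformation. Finally, $L$ is the product of the constant diagram functor with the constant functor at $Y$. Hence $L_*X\simeq Xp_1\times Yp_2$, naturally in $X$.
\end{proof}

\subsection{Comparison of multimaps}
Let $\mu_n\colon\T^{\otimes n}\to\T$ be the iterated multiplication. The multimaps used in \cite[\S5]{Per26}, which follow the pattern of Day convolution \cite{Day70}, form the categories
\[
\Day(X_1,\dots,X_n;Z)=\Cat^{\T^{\otimes n}}(X_1\boxtimes\dots\boxtimes X_n,\;Z\mu_n).
\]
They are composed by \emph{pasting}. If $g_i$ has arity $k_i$, then up to the constraints of $\mu$,
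\[
f(g_1,\dots,g_n)=f(\mu_{k_1}\otimes\dots\otimes\mu_{k_n})\circ(g_1\boxtimes\dots\boxtimes g_n).
\]

\begin{theorem}\label{thm:day}
Let $X_1,\dots,X_n,Y,Z\in\Pc$ and $H=\iHom_w(Y,Z)$.
\begin{enumerate}
\item There is an object $e\in\Day(H,Y;Z)$, independent of the $X_i$, such that $g\mapsto e(g,\id_Y)$ is an equivalence
\[
\Day(X_1,\dots,X_n;H)\simeq\Day(X_1,\dots,X_n,Y;Z).
\]
\item There are equivalences $\Day(X_1,\dots,X_n;Z)\simeq\Mul(X_1,\dots,X_n;Z)$, natural in $Z$.
\item In the ordinary setting, these form an isomorphism of $2$-multicategories.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $A=B=\T$, the right adjoint in Lemma~\ref{lem:curry} sends $Z\mu$ to $H$. Let $e\colon H\boxtimes Y\to Z\mu$ be the counit, and restrict along $\mu_n$. We find that for $A=\T^{\otimes n}$ the right adjoint sends $Z\mu_{n+1}$ to $H\mu_n$, with counit $e(\mu_n\otimes\id)$. The adjunction equivalence is therefore $g\mapsto e(\mu_n\otimes\id)\circ(g\boxtimes\id_Y)$, as claimed.

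(2) For $n=0$ both sides are $Z(1)$. The general case follows by induction from (1) and Theorem~\ref{thm:main}.

(3) In the ordinary setting, coinduction is given by the formulas of Section~\ref{sec:prelude}, with the constraints of $\mu$ in place of the monoid axioms. The constraints of $\diamond$ thus only rebracket the argument of $Z$ and cancel units, and by coherence we may suppress them.

The isomorphism (2) is iterated currying. It reads an object $f$ of $(h^{X_1}\diamond\dots\diamond h^{X_n})(Z)$ as the transformation with components
\[
f(x_1,\dots,x_n)=f(x_1)(x_2)\cdots(x_n)\in Z(t_1\cdots t_n),\qquad x_j\in X_j(t_j),
\]
and with the same structure cells at $1$-cells in a single variable. Such $1$-cells generate all $1$-cells of $\T^{\otimes n}$, so these data determine a transformation. In particular, identities correspond to identities.

Let $g\colon Y_1,\dots,Y_k\to X_i$ be a multimap. By (S4) and the naturality in (2), the component of $g\colon h^{X_i}\to h^{Y_1}\diamond\dots\diamond h^{Y_k}$ at $W\in\Pc$ sends $u\colon X_i\to W$ to $u\mu_k\circ g$. The composite $f\circ_i g$ is the image of $f$ under $h^{X_1}\diamond\dots\diamond g\diamond\dots\diamond h^{X_n}$. By the formula for $\diamond$, we compute it by fixing $x_1,\dots,x_{i-1}$ and taking $u=f(x_1)\cdots(x_{i-1})$; the later variables are part of the target $W$. So $f\circ_i g$ has components
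\[
f\bigl(x_1,\dots,x_{i-1},g(y_1,\dots,y_k),x_{i+1},\dots,x_n\bigr).
\]
Its structure cells in a variable $x_j$ are those of $f$. Its structure cell at $\alpha$ in a variable $y_j$ is composed of two cells: that of $f$ at $\mu_k(\id,\dots,\alpha,\dots,\id)$ in the $i$-th variable, and the image under $f$ of that of $g$ at $\alpha$. These are the components and structure cells of the pasting $f(\id,\dots,g,\dots,\id)$. Modifications are determined by their components, to which the same formula applies. Thus the operations $\circ_i$ agree, and they generate all compositions.
\end{proof}

\subsection{Fox's theorem}

\begin{corollary}\label{cor:fox}
The endofunctor $\iHom_w(*,-)$ of $\Mod_w(\T,\Cat)$ is a comonad. It is idempotent if $\mu^*\colon\Cat^{\T}\to\Cat^{\T\otimes\T}$ is fully faithful on models.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:adj}, $*$ is terminal in $\Pc$, so $\iHom_w(*,*)\simeq *$. By closedness, every category $\Mul(*,\dots,*;*)$ is terminal. The full suboperad on $*$ is thus the terminal operad, which makes $G=\Pc(*,-)$ a monoid in $\E^{op}$, that is, a comonoid in $\E$. Since $\E$ acts on $\Pc$, the functor $\widehat G=\iHom_w(*,-)$ is a comonad. It preserves models by Theorem~\ref{thm:main}.

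Lemma~\ref{lem:curry} gives $(G\diamond G)(Z)\simeq\Cat^{\T\otimes\T}(*,Z\mu)$, so $\mu^*$ induces a transformation $G\to G\diamond G$. This is the comultiplication $\delta$, because $\E(G,G\diamond G)$ is terminal. Under the hypothesis, $\delta$ is therefore invertible at every model. For a model $Z$, the comultiplication of $\widehat G$ at $Z$ is the strict transformation with components $\delta_{Z\cdot t}$. It is invertible because each $Z\cdot t$ is a model.
\end{proof}

For $w=l$ this comonad is $\IntAlg$. The hypothesis on $\mu^*$ is the consequence of idempotence of $\T$ that is used in \cite{Per26}.

\section{Open questions}

Two refinements lie beyond Theorem A and are not proved here. Both concern the higher setting with $w=s$.

First, Theorem~\ref{thm:day} shows that the operad of \cite{Per26} is closed, with the same multimaps and internal hom as ours. We have not assembled these identifications into a fully coherent equivalence of $(\infty,2)$-operads.

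Second, a symmetric commutativity makes the operad of \cite{Per26} symmetric. In the ordinary setting this structure transfers along Theorem~\ref{thm:day}(3). It would be interesting to obtain it in the higher setting directly from $\E$, which is only monoidal.

\end{document}
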